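# Duality over algebraic stacks without homotopy invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In topology, Atiyah duality holds equivariantly for every compact Lie group. In algebraic geometry it is known for homotopy invariant theories over tame stacks, and without homotopy invariance over schemes. We remove both restrictions together. Assuming only Nisnevich excision, smooth blow-up excision and invertibility of Thom objects, we prove duality for every smooth proper representable morphism of stacks whose source is étale locally quasi-projective. This covers smooth proper varieties with an action of any affine algebraic group in any characteristic, and all smooth proper representable morphisms to a Deligne–Mumford stack with separated diagonal, wild or not. An example shows that the local hypothesis cannot be omitted.

*Mathematics Subject Classification:* 14F42, 14D23, 55P91.
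*Keywords:* duality, Gysin morphism, Thom objects, algebraic stacks.

## Notations

Let $B$ be a noetherian algebraic stack. A *smooth stack* is a representable, smooth, finitely presented $B$-stack, not necessarily separated. Smooth stacks form a category $\mathrm{Sm}$. The letter $S$ denotes a smooth stack, and unlabelled products are taken over $S$.

For a vector bundle $V$, we write $\mathbb P(V)$ for its bundle of lines. An *affine bundle* $A$ is a torsor under a vector bundle $U$. Equivalently, it is the fibre over $1$ in an extension $0\to U\to W\to\mathcal O\to0$. We put $\bar A=\mathbb P(W)$ and $\partial A=\mathbb P(U)$, so that $A=\bar A-\partial A$.

An $S$-stack is *quasi-projective* (resp. *projective*) if it admits an immersion (resp. a closed immersion) into $\mathbb P(V)$ for some vector bundle $V$ on $S$. A *Nisnevich cover* of $S$ is a finite family of étale morphisms to $S$ in $\mathrm{Sm}$ such that, for some finite filtration of $S$ by open substacks, each reduced stratum lifts to a member of the family. A morphism $X\to S$ is *étale locally quasi-projective* if, after passing to a Nisnevich cover of $S$, there is an étale surjection $U\to X$ with $U$ quasi-projective over $S$.

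## 1. Introduction

The dual of a closed manifold in the stable homotopy category is the Thom spectrum of its negative tangent bundle. This remains true in the presence of a compact Lie group, because the manifold embeds in a representation and has an invariant tubular neighbourhood there.

Déglise [Dé, Theorem 5.23] proved an axiomatic algebraic version. Over a noetherian scheme, in a theory which is homotopy invariant, excisive, stable and oriented, the motive $M(X)$ of a smooth projective scheme of relative dimension $n$ has strong dual $M(X)(-n)[-2n]$.

We prove duality with no orientation and no homotopy invariance, for proper morphisms, over a stack with arbitrary stabilizers. In this generality vector bundles are not locally trivial for the Nisnevich topology, extensions do not split locally, and an action cannot be linearized near a fixed point. Nor can one repair these defects by passing to an affine bundle, since the motive of an affine bundle may be zero (Example 2.3).

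### 1.1. The axiomatic framework

We consider stable symmetric monoidal ∞-categories $\mathscr T(X)$, contravariant in the smooth stack $X$, such that pullback along a smooth morphism $f:X\to S$ has a left adjoint $f_\sharp$ with the usual properties. We write $M_S(X;E)=f_\sharp E$. The three geometric axioms are Nisnevich excision (Exc), smooth blow-up excision (Bl), and invertibility of the Thom objects $\mathrm{Th}(V)$ of vector bundles (Stab). We call such a $\mathscr T$ a *motivic system* (Definition 2.1).

This is more structure than the single triangulated category of [Dé], but the examples considered there all carry it.

### 1.2. Central results

**Theorem A** (5.11, 5.12). *Let $\mathscr T$ be a motivic system, and let $f:X\to S$ be a smooth, proper, étale locally quasi-projective morphism of smooth stacks, with tangent bundle $T_f$. The Gysin morphism of the diagonal induces an isomorphism*
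$$f_\sharp E\xrightarrow{\ \sim\ }f_*(\mathrm{Th}(T_f)\otimes E)$$
*for every $E\in\mathscr T(X)$. If $E$ is dualizable, then $M_S(X;E)$ has strong dual $M_S(X;\mathrm{Th}(T_f)^{-1}\otimes E^\vee)$.*

**Theorem B** (5.13, 5.14). *A smooth proper representable morphism $f:X\to S$ is étale locally quasi-projective in each of the following cases.*

1. *The morphism $f$ is projective, and $S$ is arbitrary.*
2. *It is the quotient by $G$ of an equivariant morphism between geometrically normal, separated schemes of finite type over a field $k$, where $G$ is any affine $k$-group scheme of finite type.*
3. *The stack $S$ is Deligne–Mumford with separated diagonal.*
4. *The stack $S$ has affine diagonal and nice stabilizers, that is, extensions of tame finite étale groups by groups of multiplicative type.*

*On the other hand, Theorem A is false for general smooth proper representable morphisms. It fails for $\operatorname{Spec}k\to BG$, with $G$ a nonzero abelian variety over an algebraically closed field $k$.*

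We do not know whether the local hypothesis can be dropped when all stabilizers are affine. A typical remaining case is an action of $\mathbb G_a$ on a smooth proper algebraic space which is not a scheme.

### 1.3. Outline of the work

Section 2 gives the axioms and examples. In Section 3 we show that the compactly supported motive of every affine bundle is invertible, and that invertibility of certain morphisms can be tested after a degeneration over $\mathbb P^1$. These two facts replace local splittings. Section 4 constructs the Gysin morphism and computes it in the cases we need.

In Section 5 we first build a fundamental class from the embedding of rank one projectors into the affine bundle of endomorphisms of trace one. This gives duality with proper supports on quasi-projective stacks. We then reach proper morphisms by an explicit form of Chow's lemma. Singular stacks occur only as supports, so no localization theorem is needed.

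### 1.4. Final commentary

In homotopy invariant theories over schemes, duality without orientation is due to Voevodsky, Ayoub [Ay] and Röndigs, and the proper case to Cisinski and Déglise [CD]. Hoyois [Ho1] treated quotients by linearly reductive groups, and Khan and Ravi [KR] treated scalloped stacks.

Without homotopy invariance, Annala, Hoyois and Iwasa [AHI2] proved duality for smooth projective morphisms of derived schemes. R. Zhang [ZR, Theorem 1.1] and B. Zhang [ZB, Theorem C] recently obtained the proper case, again over derived schemes, as part of a six functor formalism. The proof in [AHI2] is an induction along a flag of linear subspaces, and such a flag does not exist over a stack. Remark 1.2 there points out that the direct construction of [Ho1] depends on homotopy invariance; §5.2 below supplies one that does not. As far as we know, Theorem A is new already for $\mathbb P(V)$ with $V$ an irreducible representation, of dimension greater than one, of a finite group.

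Several ingredients are borrowed. The Gysin morphism and its normalization (4.1–4.3) are due to Tang, who notes that his theory extends to stacks [Ta, Remark 2.5]; for the normalization we follow the account in [Ho2, §4]. Lemmas 3.2 and 3.4 adapt [AHI1, §§3–4]. We prove these statements to make clear that they use no local triviality. The use of the Segre embedding for a collapse map goes back to Voevodsky [Vo, §2]; see also [Ho1, §5.3]. Proposition 5.5 plays the role of [Dé, Lemma 5.10]. The symmetric powers in §5.3 are a classical device for algebraic spaces and stacks; compare [Kn] and [LMB, §6].

## 2. The general setting: motivic systems

### 2.1. Axioms and notations

Let $\mathscr T$ be a functor from $\mathrm{Sm}^{op}$ to presentably symmetric monoidal stable ∞-categories. We write $f^*$ for pullback and $f_*$ for its right adjoint. The first axiom is the following.

**(Sm)** For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$. It satisfies the projection formula and commutes with base change along all morphisms of $\mathrm{Sm}$.

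For $f:X\to S$ smooth and $E\in\mathscr T(X)$, put $M_S(X;E)=f_\sharp E$. We omit $E$ when it is the unit $\mathbf 1$, and we omit $S$ and evident pullbacks when no confusion can arise. The object $M_S(X;E)$ is functorial in the pair $(X,E)$, where a morphism $(X',E')\to(X,E)$ is an $S$-morphism $h$ together with a map $E'\to h^*E$. Indeed, $M_S$ is left adjoint to $F\mapsto(S,F)$. Axiom (Sm) also gives the Künneth formula.

Let $H_1,\dots,H_r$ be closed substacks of $X$ whose intersections $H_I$ are all smooth over $S$, with $H_\emptyset=X$. We write $M(X,H_1,\dots,H_r;E)$ for the total cofibre of the cube $I\mapsto M(H_I;E)$. The *Thom object* of an affine bundle $A$ over $S$ is
$$\mathrm{Th}(A)=M_S(\bar A,\partial A).$$
For $Z\subset X$ closed, $\mathscr T_Z(X)$ is the subcategory of objects *supported on* $Z$, that is, vanishing on $X-Z$.

**Definition 2.1.** The functor $\mathscr T$ is a *motivic system* if it satisfies (Sm) and the following axioms.

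**(Exc)** One has $\mathscr T(\emptyset)=0$. If $e:X'\to X$ is étale and is an isomorphism over a reduced closed substack $Z$, then $e^*:\mathscr T_Z(X)\to\mathscr T_{e^{-1}Z}(X')$ is an equivalence.

**(Bl)** Let $Z\subset X$ be a closed immersion of smooth $S$-stacks, with blow-up $\tilde X$ and exceptional divisor $\tilde Z$. Then $M_S(\tilde X,\tilde Z;E)\to M_S(X,Z;E)$ is an isomorphism for every $E\in\mathscr T(X)$.

**(Stab)** For every vector bundle $V$ on a smooth stack, $\mathrm{Th}(V)$ is invertible.

**2.2.** Let $j$ be the inclusion of $X-Z$, and put $\mathbf 1_Z=\operatorname{cofib}(j_\sharp\mathbf 1\to\mathbf 1)$. This object commutes with pullback, and $\mathbf 1_Z\otimes-$ is left adjoint to the inclusion of $\mathscr T_Z(X)$. In the situation of (Exc), for $E\in\mathscr T_Z(X)$ and any $F\in\mathscr T(X)$, we get
$$e_\sharp e^*E\simeq E,\qquad \operatorname{Hom}(F,E)\simeq\operatorname{Hom}(e^*F,e^*E).\tag{2.1}$$

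Pullback to a Nisnevich cover is conservative. By induction along the filtration, it is enough to consider an object supported on a closed stratum $Z$ over which some member $e$ of the cover has a section. After deleting the complement of that section in $e^{-1}Z$, one applies (Exc). In particular $\mathbf 1_Z\otimes\mathbf 1_{Z'}=\mathbf 1_{Z\cap Z'}$.

Finally, a vector bundle $V$ has a *collapse morphism*
$$c_V:\mathrm{Th}(V)\to M(\bar V,\partial V;\mathbf 1_0)\simeq M(V;\mathbf 1_0).$$

### 2.2. Examples

**Example 2.3.** The proof of Theorem A does not depend on these examples.

1. If $B$ is a scheme, the motivic spectra $\mathrm{MS}$ of [AHI2], extended to algebraic spaces by Nisnevich descent, form a motivic system. So do $\mathrm{SH}$ and the modules over any commutative ring spectrum in either. The genuine theory $\mathrm{SH}$ of [KR] is a motivic system over a stack with separated diagonal and nice stabilizers.

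2. The axioms make sense for functors with values in small idempotent complete stable ∞-categories. Such functors, with the transformations that commute with $f_\sharp$, form a presentable ∞-category, because the axioms are accessible conditions stable under limits. The Ind-completion of the initial one is a motivic system over any $B$. It is a natural candidate for genuine motivic spectra over $B$.

3. Let $k$ have characteristic $p$, let $g$ generate $G=\mathbb Z/p$, and take $B=BG$. For a smooth $G$-space $X$, let $R(X)$ be the ring of functions on the derived fixed locus of $g$. This is the $g$-twisted Hochschild homology of $X$. It therefore satisfies Nisnevich descent and, by the usual semiorthogonal decompositions, blow-up excision and the projective bundle formula. The presheaves of $R$-modules with these three properties form a motivic system. Its unit is nonzero, since $R(\operatorname{Spec}k)=k$. But the affine line with its translation action has no fixed point, so this affine bundle has motive zero.

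## 3. Thom objects

### 3.1. Blowing up the boundary

**Lemma 3.1.** *Let $H_1,\dots,H_r$ be smooth divisors in a smooth $S$-stack $X$, and let $Z\subset H_1$ be a smooth closed substack. Assume that, in suitable local coordinates over $S$ on a smooth chart, the $H_i$ are distinct coordinate hyperplanes and $Z$ is a coordinate subspace. Let $\tilde H_i$ be the strict transform of $H_i$ in $\tilde X=\mathrm{Bl}_ZX$. Then*
$$M(\tilde X,\tilde H_1,\dots,\tilde H_r,\tilde Z;E)\simeq M(X,H_1,\dots,H_r;E).$$

*Proof.* In coordinates one sees that $\tilde H_I$ is the blow-up of $H_I$ along $Z\cap H_I$. Thus (Bl) gives an isomorphism of cubes
$$M(\tilde H_I,\tilde Z\cap\tilde H_I;E)\simeq M(H_I,Z\cap H_I;E).$$
Take total cofibres. The cube $M(Z\cap H_I;E)$ contributes zero because $Z\subset H_1$. ∎

**Lemma 3.2.** *For affine bundles $A$ and $A'$ there is an isomorphism $\mathrm{Th}(A\times A')\simeq\mathrm{Th}(A)\otimes\mathrm{Th}(A')$. It is compatible with isomorphisms, base change and exchange of the factors. For vector bundles it is compatible with the collapse morphisms.*

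*Proof.* Let $U$ and $U'$ be the bundles of translations. The blow-up of $\overline{A\times A'}$ along $\mathbb P(U)\sqcup\mathbb P(U')$ is the blow-up of $\bar A\times\bar A'$ along $\partial A\times\partial A'$, and the three boundary divisors are the same in both descriptions. Apply Lemma 3.1 on both sides. The construction is symmetric, natural in the coefficient, and changes nothing on $A\times A'$. ∎

**Lemma 3.3.** *Let $H$ be a smooth divisor in a smooth $S$-stack $Y$. Let $U\subset U'$ be vector bundles on $Y$ such that $U'/U$ is a vector bundle on $H$. Then, for every $E\in\mathscr T(Y)$,*
$$M(Y,H;E\otimes\mathrm{Th}(U))\simeq M(Y,H;E\otimes\mathrm{Th}(U')).$$
*If $U$ has rank one and $U'=U(H)$, the same holds when each Thom object is replaced by the cofibre of its zero section.*

*Proof.* The left side is $M(\bar U,\partial U,\bar U|_H;E)$, and similarly on the right. On a chart where $H$ has equation $t$, the rational map $\bar U\dashrightarrow\bar U'$ has the form
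$$[a:b:c]\mapsto[a:tb:c].$$
Here $a$ and $b$ are blocks of coordinates, and $c=0$ is the divisor at infinity. The base ideal of this map is $(a,c,t)$, and that of its inverse is $(b,t)$. So the closure of its graph is the blow-up of either side along a smooth centre lying over $H$.

The two descriptions give the same boundary, namely the strict transform of $c=0$ and the two divisors lying over $H$. Lemma 3.1 applies. For the last assertion, add the divisor $b=0$ to the boundary. ∎

### 3.2. Degenerations over the projective line

**Lemma 3.4.** *To each line bundle $L$ on $S$ with a section $s$, one can attach a homotopy class $\nu(L,s)$ of nullhomotopies of*
$$\mathbf 1\xrightarrow{s}M_S(\bar L)\to M_S(\bar L,0).$$
*It is compatible with isomorphisms and base change, and is the tautological one when $s=0$.*

*Proof.* Affine automorphisms of $L\oplus\mathcal O$ act on the invertible object $\mathrm{Th}(L\oplus\mathcal O)$. The automorphism group of that object is the $E_\infty$-group $\operatorname{Aut}(\mathbf 1)$, in which every commutator has a canonical path to the identity. Translation by $(s,0)$ is the commutator of $(x,y)\mapsto(x+sy,y)$ and $(x,y)\mapsto(x,y+1)$.

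Using Lemma 3.2 and cancelling $\mathrm{Th}(\mathcal O)$, we obtain a natural path from translation by $s$ on $\mathrm{Th}(L)$ to the identity. Evaluating at the zero section gives a path from $s$ to $0$ in $\mathrm{Th}(L)$. Compose it with the inverse of the loop obtained for $s=0$.

The structural morphism and the quotient map give $M(\bar L)\simeq\mathbf 1\oplus\mathrm{Th}(L)$. Taking the constant path on the first summand, we get a path from $s$ to $0$ in $M(\bar L)$, and hence the nullhomotopy. ∎

**Corollary 3.5.** *The points $0,1,\infty$ define the same morphism $\mathbf 1\to M(\mathbb P^1)$ up to homotopy. Let $u$ be a morphism between two isomorphic invertible objects of $\mathscr T(\mathbb P^1_S)$. If the fibre of $u$ at $0$ is an isomorphism, so is its fibre at $1$.*

*Proof.* For the first assertion, use the path just constructed for $(\mathcal O,1)$ and the automorphisms of $\mathbb P^1$. For the second, identify $u$ with an element of $\operatorname{End}(\mathbf 1_{\mathbb P^1_S})=\operatorname{Hom}(M(\mathbb P^1),\mathbf 1)$. Its two restrictions are equal. ∎

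### 3.3. Affine bundles

**Proposition 3.6.** *If $A$ is a torsor under a vector bundle $U$, then $\mathrm{Th}(A)$ is invertible and isomorphic to $\mathrm{Th}(U)$.*

*Proof.* Put $I=\mathrm{Th}(A)$, and let $W$ be the extension defining $A$.

We first show that $I$ is dualizable. The object $M(\bar W,\partial W,\bar U)$ is the cofibre of $\mathrm{Th}(U)\to\mathrm{Th}(W)$, so it is dualizable. Blow up the origin of $W$, which lies in $\bar U$. The result is the completion of the line bundle $\mathcal O(-\partial A)$ over $\bar A$. Its boundary consists of the zero section, the section at infinity and the preimage of $\partial A$. Lemmas 3.1 and 3.3 give
$$M(\bar W,\partial W,\bar U)\simeq I\otimes\operatorname{cofib}\big(\mathbf 1\xrightarrow{0}\mathrm{Th}(\mathcal O)\big).$$
The zero section is null by Corollary 3.5. Hence $I[1]$ is a summand of a dualizable object.

Next, the Euler characteristic $\chi(I)=\mathrm{ev}\circ\mathrm{coev}\in\operatorname{End}(\mathbf 1)$ is a unit. To see this, push $A$ out along $U\to U([0])$ on $\mathbb P^1_S$. The resulting affine bundle has fibre $A$ at $1$ and is a trivial torsor at $0$. Its Thom object is dualizable by the first step. Corollary 3.5, applied to its Euler characteristic, gives the claim. In particular $\mathbf 1$ is a retract of $I^\vee\otimes I$, so $I\otimes-$ is faithful on the homotopy category.

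Now consider the isomorphism of affine bundles
$$A\times(A\times A)\to A\times(U\times U),\qquad(a,b,c)\mapsto(a,b-a,c-a).$$
It commutes with the exchange of the last two factors. On $\mathrm{Th}(U)^{\otimes2}$, the exchange is multiplication by a unit $\lambda\in\operatorname{End}(\mathbf 1)$. By Lemma 3.2 and faithfulness, the exchange on $I\otimes I$ is also multiplication by $\lambda$.

Transposing the second factor turns this identity into $\mathrm{coev}\circ\mathrm{ev}=\lambda$ on $I\otimes I^\vee$. Thus $\mathrm{ev}$ is an isomorphism, and $I$ is invertible. Finally, $A\times A\simeq A\times U$ gives $I\otimes I\simeq I\otimes\mathrm{Th}(U)$, and we cancel $I$. ∎

**Corollary 3.7.** *For an exact sequence of vector bundles $0\to U'\to U\to U''\to0$, there is an isomorphism $\mathrm{Th}(U)\simeq\mathrm{Th}(U')\otimes\mathrm{Th}(U'')$.*

*Proof.* Let $A$ be the affine bundle of retractions $U\to U'$. On $\bar A$, the universal retraction extends to a morphism $U\to U'(\partial A)$ whose restriction to $U'$ is the canonical inclusion. Hence $U\to U'(\partial A)\oplus U''$ is injective, with cokernel $U'(\partial A)|_{\partial A}$. The same is true with $U'\oplus U''$ in place of $U$. Two applications of Lemma 3.3 to $(\bar A,\partial A)$ give
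$$\mathrm{Th}(A)\otimes\mathrm{Th}(U)\simeq\mathrm{Th}(A)\otimes\mathrm{Th}(U'\oplus U'').$$
Conclude by Proposition 3.6 and Lemma 3.2. ∎

We shall use only the existence of the isomorphisms in 3.6 and 3.7.

## 4. The Gysin morphism

### 4.1. Construction

**4.1.** Fix a representative $\gamma$ of $\nu(\mathcal O,1)$ over $B$, and pull it back to every base.

Let $Z\subset X$ be a closed immersion of smooth $S$-stacks with normal bundle $N$, and let $E\in\mathscr T(X)$. Put $D=\mathrm{Bl}_{Z\times0}(X\times\mathbb P^1)$. Its fibre over $0$ is the union of $\tilde X=\mathrm{Bl}_ZX$ and $\bar N$, which meet along $\partial N$. Lemma 3.1 gives a cofibre sequence
$$M(Z;\mathrm{Th}(N)\otimes E)\to M(D,\tilde X;E)\to M(X;E)\otimes M(\mathbb P^1,0).\tag{4.1}$$
The fibre over $1$ maps $M(X;E)$ to the middle term, and $\mathrm{id}\otimes\gamma$ is a nullhomotopy of the composite to the last term. The resulting lift is the *Gysin morphism*
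$$\mathrm{gys}:M(X;E)\to M(Z;\mathrm{Th}(N)\otimes E).$$

We put $D^\circ(X,Z)=D-\tilde X$. This stack is smooth over $\mathbb P^1_S$, with fibre $X$ at $1$ and fibre $N$ at $0$.

**4.2.** The sequence (4.1) and the nullhomotopy have the following two properties, and therefore so does the Gysin morphism.

**(G1)** It is a functor of $(X,Z,E)$, exact in $E$, for morphisms $(h,E'\to h^*E)$ with $h$ *transversal*. This means that $Z'=h^{-1}Z$ and $N'\simeq h^*N$.

**(G2)** It commutes with base change in $S$, with tensoring by objects of $\mathscr T(S)$, and with $a_\sharp$ for $a:S\to S_0$ smooth.

In particular, for $h:X'\to X$ smooth, (G1) and (Sm) identify the Gysin morphisms of $(X',h^{-1}Z,E')$ and of $(X,Z,h_\sharp E')$. Taking cofibres in (G1) also gives Gysin morphisms relative to a divisor transversal to $Z$.

### 4.2. Two computations

**Lemma 4.3.** *For a vector bundle $V$, the following composite is the identity:*
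$$\mathrm{Th}(V)\xrightarrow{c_V}M(V;\mathbf 1_0)\xrightarrow{\mathrm{gys}}\mathrm{Th}(V).$$

*Proof.* For the pair $(V,0)$, the formula $(v,t)\mapsto[v:t]$ defines a morphism $D\to\bar V$. It sends $\tilde V$ into $\partial V$ and is the identity on the exceptional divisor, so it retracts the first arrow of (4.1).

Apply (G1) to $(V-0,\emptyset)\to(V,0)$. We find that the Gysin morphism on $M(V;\mathbf 1_0)=M(V)/M(V-0)$ is given by two data. The first is the natural map $M(V)\to\mathrm{Th}(V)$. The second is the nullhomotopy on $V-0$ obtained from $\gamma$ through $(v,t)\mapsto[v:t]$.

This nullhomotopy extends to $\bar V-0$. Indeed, $\bar V-0$ is the total space of $L=\mathcal O(1)$ over $\partial V$, and $\bar L=\mathrm{Bl}_0\bar V$ maps to $\bar V$, sending the zero section to $\partial V$. Let $s$ be the tautological section of $L$ over $\bar V-0$. Then $\nu(L,s)$ gives a nullhomotopy of $M(\bar V-0)\to\mathrm{Th}(V)$.

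Over $V-0$, the section $s$ trivializes $L$ and $ts(v)=[v:t]$, so we recover the previous nullhomotopy. Over $\partial V$ we have $s=0$, so we get the tautological one. The composite in the statement is therefore the identity of $M(\bar V)/M(\partial V)$. ∎

**Proposition 4.4.** *Let $V$ be a vector bundle on $S$, and let $Y_r$ be an open neighbourhood of its zero section $Y_0$. Let $Y_0\subset Y_1\subset\dots\subset Y_r$ be closed immersions of smooth $S$-stacks, and let $N_i$ be the normal bundle of $Y_{i-1}$ in $Y_i$. Then $c_V$ followed by the successive Gysin morphisms is an isomorphism*
$$\mathrm{Th}(V)\to M(Y_r;\mathbf 1_0)\to M(Y_{r-1};\mathrm{Th}(N_r)\otimes\mathbf 1_0)\to\dots\to\bigotimes_i\mathrm{Th}(N_i|_{Y_0}).$$

*Proof.* The composite commutes with base change. Its source and target are isomorphic invertible objects by Corollary 3.7. By Corollary 3.5, we may therefore replace the data by any degeneration of them over $\mathbb P^1_S$.

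First use the chain $D^\circ(Y_i,Y_0)$ inside the vector bundle $D^\circ(V,0)=V(-[0])$. This reduces us to a chain of subbundles $V_i\subset V$. Next use the subbundles $\sum_{i\le j}V_i(-i[0])$ of the Rees bundle $\sum_iV_i(-i[0])$. This reduces us to $V_j=N_1\oplus\dots\oplus N_j$.

In that case, Lemma 3.2 and (G2) identify the composite with the tensor product of the morphisms of Lemma 4.3 for the $N_i$. ∎

## 5. Duality

### 5.1. Preliminaries

**5.1.** Let $f:X\to S$ be smooth and separated, and put $\Theta=\Theta_f=\mathrm{Th}(T_f)$. View $X\times X$ over $X$ by the first projection. The Gysin morphism of the diagonal is then a natural transformation
$$\varepsilon_E:f^*f_\sharp E=M_X(X\times X;\mathrm{pr}_2^*E)\to\Theta\otimes E.$$
We say that $E$ is *$f$-ambidextrous* if the adjoint morphism $f_\sharp E\to f_*(\Theta\otimes E)$ is an isomorphism. Equivalently,
$$\alpha:\operatorname{Hom}(F,f_\sharp E)\to\operatorname{Hom}(f^*F,\Theta\otimes E),\qquad\varphi\mapsto\varepsilon_E\circ f^*\varphi,$$
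is bijective for every $F\in\mathscr T(S)$.

By (G2), $\varepsilon$ is $\mathscr T(S)$-linear and commutes with base change. Moreover, the two morphisms
$$f_\sharp(\varepsilon_{E}\otimes E'),\quad f_\sharp(E\otimes\varepsilon_{E'}):\quad f_\sharp E\otimes f_\sharp E'\to f_\sharp(\Theta\otimes E\otimes E')\tag{5.1}$$
agree up to the automorphism of $\Theta$ induced by $-1$. Indeed, by (G2) both are the Gysin morphism of the diagonal over $S$, with the two identifications of its normal bundle with $T_f$.

**Lemma 5.2.**

1. *The $f$-ambidextrous objects form a thick subcategory. The condition can be checked on a Nisnevich cover of $S$.*
2. *Let $e:X'\to X$ be separated, étale and an isomorphism over a closed substack $Z$. An object $E\in\mathscr T_Z(X)$ is $f$-ambidextrous if and only if $e^*E$ is $fe$-ambidextrous.*

*Proof.* (1) The functors involved are exact. They commute with smooth base change; for $f_*$ this follows from (Sm) by adjunction. Now use 2.2.

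(2) The morphism $e^*\varepsilon_E$ is the Gysin morphism of the graph of $e$ in $X'\times X$. The morphism $\varepsilon_{e^*E}$ is that of the diagonal $\Delta'\subset X'\times X'$. Let $\Omega$ be the complement in $X'\times X'$ of the closed substack $(X'\times_XX')-\Delta'$.

The pair $(\Omega,\Delta')$ maps to both pairs by transversal étale morphisms, which are isomorphisms over the supports of the coefficients. So (G1) and (2.1) identify $e^*\varepsilon_E$ with $\varepsilon_{e^*E}$. By (2.1) again, the two maps $\alpha$ are identified. ∎

### 5.2. The quasi-projective case

**5.3.** Let $f:Y\to S$ be smooth, with an immersion $Y\to\mathbb P(V)$, where $V$ has positive rank. Let $\ell\subset V$ be the tautological line on $Y$. Put
$$W=\mathcal End(V),\qquad W'=\mathcal Hom(V,\ell)\subset f^*W.$$
The trace is surjective on both bundles. Its fibres over $1$ are an affine bundle $A$ over $S$ and an affine bundle $J$ over $Y$. The latter consists of the projectors onto $\ell$.

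The morphism
$$\bar J=Y\times\mathbb P(V^\vee)\to\mathbb P(W)=\bar A$$
is the restriction of the Segre embedding, so it is an immersion. The preimage of $\partial A$ is the smooth divisor $\partial J$, so the two are transversal. Let $N$ be the normal bundle of $\bar J$, and put
$$\Lambda=M_Y(\bar J,\partial J;\mathrm{Th}(N))\in\mathscr T(Y).$$

Let $Z\subset Y$ be closed and proper over $S$. Its preimage $Z^+\subset\bar J$ is closed in $\bar A$. Choose an open $\Omega\subset\bar A$ in which $\bar J$ is closed. We define the *fundamental class* $\eta_Z$ as the composite
$$\mathrm{Th}(A)\to M(\bar A,\partial A;\mathbf 1_{Z^+})\simeq M(\Omega,\Omega\cap\partial A;\mathbf 1_{Z^+})\xrightarrow{\mathrm{gys}}M(\bar J,\partial J;\mathrm{Th}(N)\otimes\mathbf 1_{Z^+}).$$
The last object is $M(Y;\Lambda\otimes\mathbf 1_Z)$. By 4.2, $\eta_Z$ does not depend on $\Omega$, commutes with base change, and is compatible with the morphisms $\mathbf 1_Z\to\mathbf 1_{Z'}$ for $Z'\subset Z$.

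**Lemma 5.4.** *There is an isomorphism $\Theta\otimes\Lambda\simeq f^*\mathrm{Th}(A)$.*

*Proof.* Apply Corollary 3.7 to the normal sequence of $\bar J$, to the tangent sequence of $\bar J\to Y\to S$, and to the Euler sequences of $\bar A/S$ and $\bar J/Y$. On $\bar J$ we obtain
$$\mathrm{Th}(N)\otimes\Theta\otimes\mathrm{Th}(W'(\partial J))\simeq\mathrm{Th}(W(\partial J)).$$
Apply $M_Y(\bar J,\partial J;-)$, and remove the twists by Lemma 3.3. This gives
$$\Lambda\otimes\Theta\otimes\mathrm{Th}(W')\simeq\mathrm{Th}(J)\otimes\mathrm{Th}(W).$$
By 3.6 and 3.7, we have $\mathrm{Th}(W')\simeq\mathrm{Th}(J)\otimes\mathrm{Th}(\mathcal O)$ and $\mathrm{Th}(W)\simeq\mathrm{Th}(A)\otimes\mathrm{Th}(\mathcal O)$. Cancel the invertible factors. ∎

**Proposition 5.5.** *For every section $\sigma$ of $f$, the following composite is an isomorphism:*
$$d_\sigma:\mathrm{Th}(A)\xrightarrow{\eta_\sigma}M(Y;\Lambda\otimes\mathbf 1_\sigma)\xrightarrow{\mathrm{gys}}\sigma^*(\Theta\otimes\Lambda).$$

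*Proof.* The source and target are isomorphic invertible objects by 3.6 and 5.4. So Corollary 3.5 allows us to degenerate.

Let $\ell_\sigma\subset V$ be the line defined by $\sigma$, and put $\tilde V=\ell_\sigma+V(-[0])$ on $\mathbb P^1_S$. Take a local basis $e_0,\dots,e_n$ of $V$ with $e_0\in\ell_\sigma$. Then $\tilde V$ has the basis $e_0,te_1,\dots,te_n$ near $t=0$. This identifies $D^\circ(\mathbb P(V),\sigma)$ with an open substack of $\mathbb P(\tilde V)$. Hence $D^\circ(Y,\sigma)$, with its section $\sigma\times\mathbb P^1$, is immersed in $\mathbb P(\tilde V)$.

The fibre at $1$ is the given situation. At $0$, the image of $V(-[0])$ is a complement to $\ell_\sigma$. We may therefore assume that $\ell_\sigma$ has a complement in $V$.

The projector along this complement is a section $x$ of the fibre $J_\sigma$. Regard $A$ as a vector bundle with origin $x$. By 4.2, the second arrow of $d_\sigma$ is the Gysin morphism of $\bar J_\sigma\subset\bar J$ relative to $\partial J$. Its target is $M(\bar J_\sigma,\partial J_\sigma;\Theta\otimes\mathrm{Th}(N))$.

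Compose $d_\sigma$ with the morphism induced by $\mathbf 1\to\mathbf 1_x$, and then with the Gysin morphism of $x\subset J_\sigma$. By naturality in the coefficient and excision, the result is the morphism of Proposition 4.4 for the chain
$$x\subset J_\sigma\subset J\subset\Omega\cap A.$$
It is thus an isomorphism, and $d_\sigma$ has a left inverse. Since $\operatorname{End}(\mathbf 1)$ is commutative, $d_\sigma$ is an isomorphism. ∎

**Proposition 5.6.** *Let $f:Y\to S$ be smooth and quasi-projective, and let $Z\subset Y$ be closed and proper over $S$. Then every $E\in\mathscr T_Z(Y)$ is $f$-ambidextrous.*

*Proof.* Put $L=\Lambda\otimes\mathrm{Th}(A)^{-1}\otimes\mathbf 1_Z$, and regard $\eta_Z$ as a morphism $\eta:\mathbf 1\to f_\sharp L$. Set
$$u=\varepsilon_L\circ f^*\eta:\mathbf 1\to\Theta\otimes L.$$

Over the base $Y$, the morphism $f^*\eta$ is the fundamental class of $Y\times Y$ with support $Y\times Z$. Compare it with $\eta_\Delta$ by passing to the smaller support $(Y\times Z)\cap\Delta$. Naturality in the coefficient shows that $u$ is the tensor product of $\mathbf 1\to\mathbf 1_Z$ with $d_\Delta\otimes\mathrm{Th}(A)^{-1}$. By Proposition 5.5, $u\otimes E$ is therefore an isomorphism for every $E\in\mathscr T_Z(Y)$. Let $\kappa:\Theta\otimes L\otimes E\to E$ be its inverse.

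For $\psi:f^*F\to\Theta\otimes E$, define $\beta(\psi)$ as the composite
$$F\xrightarrow{F\otimes\eta}f_\sharp(f^*F\otimes L)\xrightarrow{f_\sharp(\psi\otimes L)}f_\sharp(\Theta\otimes E\otimes L)\xrightarrow{f_\sharp\kappa}f_\sharp E,$$
where permutations of factors are suppressed. Naturality and linearity of $\varepsilon$ give
$$\alpha\beta(\psi)=(\Theta\otimes\kappa)\circ(\mathrm{id}_{\Theta\otimes E}\otimes u)\circ\psi.$$
This is $\psi$ followed by a fixed automorphism, so $\alpha\beta$ is bijective.

In the other direction,
$$\beta\alpha(\varphi)=f_\sharp\kappa\circ f_\sharp(\varepsilon_E\otimes L)\circ(f_\sharp E\otimes\eta)\circ\varphi.$$
By (5.1), the two middle arrows compose to $f_\sharp(E\otimes u)$, up to an automorphism. So $\beta\alpha$ is bijective too, and hence so is $\alpha$. ∎

Taking $Z=Y$ proves the first assertion of Theorem A for projective morphisms.

### 5.3. The proper case

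Let $f:X\to S$ be smooth and proper. For a projective bundle $q:P\to S$, we denote the projections by $p:X\times P\to X$ and $g:X\times P\to P$.

**Lemma 5.7.** *If $E\in\mathscr T(X\times P)$ is $g$-ambidextrous, then $p_\sharp E$ is $f$-ambidextrous.*

*Proof.* By Proposition 5.6, all objects are ambidextrous for $q$ and for $p$. We get bijections
$$\begin{aligned}\operatorname{Hom}(F,q_\sharp g_\sharp E)&\simeq\operatorname{Hom}(q^*F,\Theta_q\otimes g_\sharp E)\\&\simeq\operatorname{Hom}(g^*q^*F,\Theta_p\otimes\Theta_g\otimes E)\\&\simeq\operatorname{Hom}(f^*F,\Theta_f\otimes p_\sharp E).\end{aligned}$$
By 4.2, we have $\varepsilon^f_{p_\sharp E}=p_\sharp\varepsilon^g_E$ and $g^*\varepsilon^q=\varepsilon^pg^*$. Naturality of $\varepsilon^p$ with respect to the morphism $\varepsilon^g_E$ then shows that the composite is the map $\alpha$ for $f$. ∎

**5.8.** Let $e:U\to X$ be a representable, separated, étale surjection of finite type. For $k\ge1$, let $U_k$ be the stack of subsets of cardinality $k$ of the fibres of $e$. It is the quotient by $\Sigma_k$ of the complement of the diagonals in the $k$-fold fibre power of $U$ over $X$.

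The morphism $e_k:U_k\to X$ is representable, separated and étale. Its images $X_k$ form a finite open filtration $X=X_1\supset X_2\supset\cdots$, and $e_k$ is an isomorphism over $X_k-X_{k+1}$. Thus the $U_k$ form a Nisnevich cover. Put $T_k=e_k^{-1}(X_k-X_{k+1})$.

Assume now that $U$ is immersed in $\mathbb P(V)$. Multiplication of lines in the symmetric algebra defines
$$\varphi_k:U_k\to\mathbb P(\mathrm{Sym}^kV).$$
This is an immersion. Indeed, $\mathbb P(V)^k\to\mathbb P(\mathrm{Sym}^kV)$ is proper, and its geometric fibres are the $\Sigma_k$-orbits, by unique factorization. It is unramified at a tuple of distinct lines $v_i$, because a relation
$$\sum_iw_i\prod_{j\ne i}v_j\equiv0\pmod{\prod_jv_j}$$
forces $v_i\mid w_i$. So the quotient by $\Sigma_k$ of the locus of distinct tuples is a closed substack of an open substack of $\mathbb P(\mathrm{Sym}^kV)$, and $U_k$ is immersed in that quotient.

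**Lemma 5.9.** *In this situation, put $P=\mathbb P(\mathrm{Sym}^kV)$, and let $Z\subset X\times P$ be the closure of $(e_k,\varphi_k)(T_k)$. Then $Z\to P$ is finite and injective on geometric points.*

*Proof.* The morphism is proper, so it suffices to prove injectivity. Passing to a smooth chart, we may assume that $S$ is a scheme.

Let $(x,\xi)$ be a geometric point of $Z$. After extending its field, it is the closed point of an $R$-point of $X\times P$ whose generic point comes from $T_k$, where $R$ is a valuation ring with algebraically closed fraction field. The generic point of $\operatorname{Spec}R\to X$ has exactly $k$ lifts $u_1,\dots,u_k$ to $U$. They extend to $R$-points of $\mathbb P(V)$, with specializations $v_1,\dots,v_k$, and $\xi=v_1\cdots v_k$.

At least one $v_i$ lies in $U$. Indeed, $R$ is strictly henselian and $e$ is an étale surjection, so $\operatorname{Spec}R\to X$ lifts to $U$, and this lift extends some $u_i$.

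Conversely, if $v_i$ lies in $U$, then the whole $R$-point extending $u_i$ lies in $U$. Since $X$ is separated, $e(v_i)=x$.

Thus $\xi$ has a linear factor lying in $U$, and $x$ is the image of any such factor. Hence $\xi$ determines $x$. ∎

**Lemma 5.10.** *Keep the assumptions of 5.8. Let $Z\subset X\times P$ be closed, with $\pi:Z\to P$ finite and injective on geometric points. Then every object supported on $Z$ is $g$-ambidextrous.*

*Proof.* For $m\ge1$, let $P_m$ be the functor sending $T\to P$ to the set of lifts of $Z\times_PT\to X$ to $U_m$. On a smooth chart of $P$, it is given by the étale sheaf $\pi_*(Z\times_XU_m)$. Finite direct image preserves constructible sheaves of sets and commutes with base change [SGA4, VIII §5, IX §2]. Hence $P_m\to P$ is representable, étale and finitely presented. It need not be separated.

The geometric fibre of $P_m$ at $\xi$ is a single point if $\xi\notin\pi(Z)$. It is the fibre of $U_m$ at $x$ if $(x,\xi)\in Z$. The closed subsets $\pi(Z\cap((X-X_m)\times P))$ therefore define a filtration showing that the $P_m$ form a Nisnevich cover of $P$. By Lemma 5.2(1), we may work over $P_m$.

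By construction, $Z_m=Z\times_PP_m$ lifts to $U_m\times P_m$. Since $e_m$ is separated and étale, this lift is open and closed in the preimage of $Z_m$. Delete the rest of that preimage. We obtain an open substack $Y\subset U_m\times P_m$ such that $Y\to X\times P_m$ is separated, étale and an isomorphism over $Z_m$.

By 5.8, $Y$ is quasi-projective over $P_m$, and $Z_m$ is proper over $P_m$. Conclude by Proposition 5.6 and Lemma 5.2(2). ∎

**Theorem 5.11.** *Let $f:X\to S$ be smooth, proper and étale locally quasi-projective. Then every $E\in\mathscr T(X)$ is $f$-ambidextrous.*

*Proof.* By Lemma 5.2(1), we may assume that we are in the situation of 5.8, with $U$ immersed in $\mathbb P(V)$.

Let $j_k$ be the inclusion of $X_k$. The objects $j_{k\sharp}j_k^*E$ form a finite filtration of $E$. Its graded pieces have the form $j_{k\sharp}E_k$, with $E_k$ supported on $X_k-X_{k+1}$. By (2.1), it suffices to treat $E=e_{k\sharp}F$ with $F\in\mathscr T_{T_k}(U_k)$.

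Put $P=\mathbb P(\mathrm{Sym}^kV)$. Let $p':U_k\times P\to U_k$ be the projection, and let $\Gamma$ be the graph of $\varphi_k$. Applied to the section $\Gamma$ of $p'$, Lemma 5.4 and Proposition 5.5 show that $\mathbf 1$ is a retract of $p'_\sharp(\Theta_{p'}^{-1}\otimes\mathbf 1_\Gamma)$. Tensoring with $F$ and applying $e_{k\sharp}$, we find that $E$ is a retract of $p_\sharp E'$, where
$$E'=(e_k\times1)_\sharp\big(p'^*F\otimes\Theta_{p'}^{-1}\otimes\mathbf 1_\Gamma\big).$$

By base change, $E'$ is supported on the substack $Z$ of Lemma 5.9. It is therefore $g$-ambidextrous by Lemma 5.10. Lemma 5.7 and Lemma 5.2(1) finish the proof. ∎

### 5.4. The duality pairing

**Corollary 5.12.** *Let $f$ be as in Theorem 5.11. Then $f_*$ preserves colimits, commutes with base change in $\mathrm{Sm}$, and satisfies the projection formula. For every dualizable $E\in\mathscr T(X)$, the pairing*
$$M(X;E)\otimes M(X;\Theta^{-1}\otimes E^\vee)\xrightarrow{\mathrm{gys}}M(X;E\otimes E^\vee)\to M(X)\to\mathbf 1$$
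*defined by the diagonal is a strong duality.*

*Proof.* The isomorphism $f_\sharp(\Theta^{-1}\otimes-)\simeq f_*$ is linear and compatible with base change, and the hypotheses on $f$ are stable under base change. This proves the first assertion.

For $F,G\in\mathscr T(S)$, the theorem and the projection formula give
$$\operatorname{Hom}\big(F,M(X;\Theta^{-1}\otimes E^\vee)\otimes G\big)\simeq\operatorname{Hom}(f^*F,E^\vee\otimes f^*G)\simeq\operatorname{Hom}\big(M(X;E)\otimes F,G\big).$$
By (G2), this bijection is induced by the displayed pairing. Its bijectivity for all $F$ and $G$ characterizes a strong duality. ∎

When $\mathscr T$ is oriented and $f$ has relative dimension $n$, we have $\Theta\simeq\mathbf 1(n)[2n]$. The dual of $M(X)$ is then $M(X)(-n)[-2n]$, as in [Dé, Theorem 5.23].

### 5.5. Two illustrations

**Proposition 5.13.** *In each of the four cases of Theorem B, the morphism $f$ is étale locally quasi-projective.*

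*Proof.* Case (1) is clear. For (2) and (3) we use the following remark. If $a:S'\to S$ is finite, étale and surjective, then $\mathbb P(V')\to\mathbb P(a_*V')$ is a closed immersion for every vector bundle $V'$ on $S'$. So an étale cover of $X\times S'$ which is quasi-projective over $S'$ is also an étale cover of $X$ which is quasi-projective over $S$.

(2) By the remark, we may replace $G$ by its identity component and $k$ by a finite separable extension. We may thus assume that the components of the source are geometrically integral. Now apply Sumihiro's theorem in the form of [Br]: a normal variety with an action of a connected affine algebraic group is covered by invariant open subsets, each of which is equivariantly immersed in the projectivization of a representation. Take their disjoint union.

(3) Apply the first part of 5.8 to an affine étale atlas of $S$. Each member of the resulting Nisnevich cover has a finite étale cover $S'$ which is separated and étale over the atlas, and is therefore a quasi-affine scheme. The algebraic space $X\times S'$ has an affine étale atlas, which is immersed in some $\mathbb A^n_{S'}$. The remark applies.

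(4) By [AHHR, Theorem 1.9], a noetherian stack with affine diagonal and nice stabilizers has an affine Nisnevich cover by a nicely fundamental stack. Such a stack is cohomologically affine, has affine diagonal and has the resolution property. Apply this first to $S$, and then to $X$ to obtain $U\to X$. The morphism $U\to S$ is representable and cohomologically affine, hence affine. By the resolution property of $S$, the stack $U$ embeds in a vector bundle over $S$. ∎

**Proposition 5.14.** *Let $G$ be a nonzero abelian variety over an algebraically closed field $k$. There is a motivic system over $BG$ in which the motive of the smooth proper morphism $\operatorname{Spec}k\to BG$ is not dualizable.*

*Proof.* Smooth stacks over $BG$ correspond to smooth algebraic spaces $X$ with an action of $G$. If $x$ is a fixed point, then $G$ acts on each infinitesimal neighbourhood of $x$ through an affine group, and hence trivially. So the action and the projection $G\times X\to X$ agree on a neighbourhood of $G\times x$. Since $G$ is proper, the fixed points form an open subspace $X^G$ on which $G$ acts trivially.

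For the same reason, $G$ acts trivially on every equivariant vector bundle over $X^G$. The functor $X\mapsto X^G$ commutes with fibre products. For an étale morphism, a closed immersion, a blow-up or a projective bundle over $X$, the fixed locus is the preimage of $X^G$.

Let $\mathscr T(X)$ be the category of triples
$$\big(E\in\mathrm{SH}(X^G),\ \ F\in\mathrm{SH}(X),\ \ E\to F|_{X^G}\big),$$
where $\mathrm{SH}$ ignores the action. Tensor products, pullbacks and the functors $f_\sharp$ are computed on $E$ and $F$ separately. By the preceding paragraph, (Sm), (Exc) and (Bl) follow from the same axioms for $\mathrm{SH}$. The Thom object of a vector bundle is a triple of two invertible objects and an isomorphism, so (Stab) holds.

Over the base, $E\to F$ is a monoidal transformation between monoidal functors. It is therefore an isomorphism on dualizable objects. The morphism $\operatorname{Spec}k\to BG$ corresponds to $G$ acting on itself by translation, and its motive is $0\to\Sigma^\infty G_+$. This is not an isomorphism, because $G$ has a rational point. ∎
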